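\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gH}{\mathfrak{H}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strong Scott conjecture without the Scott correction]{The Strong Scott Conjecture\\ for Chandrasekhar Atoms\\ without the Scott Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Merz, Siedentop and Simon proved that the ground state density of a heavy Chandrasekhar atom converges on the length scale $Z^{-1}$ to the relativistic hydrogenic density, both in each angular momentum channel and in total. We give an elementary proof of both statements for all $Z/c<2/\pi$ and all of their test functions. It uses neither Thomas--Fermi theory nor any asymptotic formula for the ground state energy. Instead, we remove one electron from the ground state, or add one to it, and apply the Schwarz inequality.
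\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier results on the cores of heavy atoms}

The ground state energy of a neutral atom of large atomic number $Z$ is given to leading order, $Z^{7/3}$, by Thomas--Fermi theory (Lieb and Simon \cite{LS}). The next term is the Scott correction of order $Z^2$ (Hughes \cite{Hu}, Siedentop and Weikard \cite{SW1,SW2}). It comes from electrons at distances of order $Z^{-1}$ from the nucleus. Lieb \cite{L81} conjectured that the density on this scale converges to the sum of the squares of all hydrogen orbitals. This strong Scott conjecture was proved by Iantchenko, Lieb and Siedentop \cite{ILS}; see \cite{IS} for the density matrix.

For the relativistic kinetic energy $\sqrt{c^2p^2+c^4}-c^2$, the Scott correction is due to Frank, Siedentop and Warzel \cite{FSW1} and to Solovej, S\o rensen and Spitzer \cite{SSS}. The strong Scott conjecture in this model was proved by Frank, Merz, Siedentop and Simon \cite{FMSS}. Later developments include error estimates (Ivrii \cite{Iv}), the Furry picture (Merz and Siedentop \cite{MS}) and sharp bounds on the limiting density (Frank and Merz \cite{FM}). A survey is given in \cite{FMSrev}.

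The proof in \cite{FMSS}, like that in \cite{ILS}, is a linear response argument. One perturbs the atom by a test potential, uses the energy asymptotics with error $o(Z^2)$ to pass to a one-particle operator, and differentiates an infinite sum of eigenvalues. In \cite{FMSS} the last step needs perturbation theory for fractional powers, the equivalence of Sobolev norms from \cite{FMShardy} and estimates on Bessel functions. Frank, Merz and Siedentop \cite{FMSshort} shortened this step for a fixed channel by a virial argument. Their proof still rests on the Scott correction, and it refers to \cite{FMSS} for the reduction to one particle and for the sum over all channels.

Here we prove the two main theorems of \cite{FMSS} directly from the eigenvalue equation. Nothing is perturbed or differentiated, and the energy asymptotics is replaced by a rough bound of order $Z^{7/3}$.

\subsection{Setting and main results}

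As in \cite{FMSS}, we take $N=Z$ electrons with one spin state, fix $\gamma=Z/c\in(0,2/\pi)$ and consider
$$
C_Z=\sum_{j=1}^N\Big(\sqrt{-c^2\Delta_j+c^4}-c^2-\frac{Z}{|x_j|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
\quad\text{in}\ \gH_N:=\bigwedge^N L^2(\R^3).
$$
With $p=-i\nabla$, the corresponding hydrogen operator in $L^2(\R^3)$ is
$$
h:=T-\gamma|x|^{-1},\qquad T:=\sqrt{p^2+1}-1 .
$$
Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ (see \cite[Chapter V, (5.33)]{K} and \cite{He}) gives
\begin{equation}\label{eq:kato}
(1-\tfrac{\pi\gamma}2)(T+1)\le h+1\le T+1 ,
\end{equation}
and shows that the form domain of $C_Z$ is $\gH_N\cap H^{1/2}(\R^{3N})$. The bottom of the spectrum of $C_Z$ is an eigenvalue \cite{LSV}. A \emph{ground state} is a convex combination $d=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$, where the $\psi_i$ are normalized eigenfunctions for this eigenvalue. Its density and its radial density in channel $\ell\in\N_0$ are
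\begin{align*}
\rho_d(x)&:=N\sum_i\lambda_i\int_{\R^{3(N-1)}}|\psi_i(x,X)|^2\,\rd X,\\
\rho_{\ell,d}(r)&:=\frac{Nr^2}{2\ell+1}\sum_{m=-\ell}^\ell\sum_i\lambda_i\int_{\R^{3(N-1)}}\Big|\int_{\mathbb S^2}\overline{Y_{\ell m}(\omega)}\,\psi_i(r\omega,X)\,\rd\omega\Big|^2\rd X,
\end{align*}
where the $Y_{\ell m}$ are orthonormal spherical harmonics.

Let $\Pi_\ell$ be the projection onto angular momentum $\ell$. In this channel $p^2$, $T$ and $h$ reduce to the following operators in $L^2(\R_+,\rd r)$:
$$
p_\ell^2=-\frac{\rd^2}{\rd r^2}+\frac{\ell(\ell+1)}{r^2},\qquad T_\ell=\sqrt{p_\ell^2+1}-1,\qquad h_\ell=T_\ell-\frac\gamma r .
$$
Herbst \cite[Theorems 2.2--2.4]{He} showed that the negative spectrum of $h$ is discrete and that $h$ has no eigenvalue in $[0,\infty)$. In terms of the orthonormal eigenfunctions $\psi^H_{n,\ell}$ of $h_\ell$, the hydrogenic densities are
$$
\rho^H_\ell(r):=\sum_n|\psi^H_{n,\ell}(r)|^2,\qquad
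\rho^H(x):=\frac1{4\pi|x|^2}\sum_{\ell=0}^\infty(2\ell+1)\rho_\ell^H(|x|).
$$
Thus $\rho^H$ is the density of the projection $P:=\one_{(-\infty,0)}(h)$.

We call a measurable function $U:\R_+\to\R$ \emph{admissible} if
\begin{equation}\label{eq:adm}
|U(r)|\le Mr^{-1}\one_{\{r\le1\}}+w(r)
\end{equation}
with a constant $M\geq 0$ and a function $w\ge0$ such that, for some $q\in(1,2]$,
$$
[w]_q:=\Big(\int_0^\infty w(r)^q\min\{r,1\}^{q-1}\,\rd r\Big)^{1/q}<\infty
\qquad\text{and}\qquad\int_1^\infty w(r)\,\rd r<\infty .
$$
In the following theorems $d$ is an arbitrary ground state of $C_Z$ for each $Z$. Absolute convergence of the integrals is part of the assertion.

\begin{Thm}[A single channel]\label{thm1}
Let $\gamma\in(0,2/\pi)$ and $\ell\in\N_0$, and let $U$ be admissible. Then, with $c=Z/\gamma$,
$$
\lim_{Z\to\infty}\int_0^\infty c^{-1}\rho_{\ell,d}(r/c)\,U(r)\,\rd r=\int_0^\infty\rho_\ell^H(r)\,U(r)\,\rd r .
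$$
\end{Thm}

\begin{Thm}[The total density]\label{thm2}
Let $\gamma\in(0,2/\pi)$. Let $U$ be admissible and assume that, for some $t\in(1,2]$ and $\epsilon>0$,
\begin{equation}\label{eq:decay}
\Big(\frac1R\int_R^{2R}|U(r)|^t\,\rd r\Big)^{1/t}=O(R^{-3/2-\epsilon})\qquad\text{as}\ R\to\infty .
\end{equation}
Then, with $c=Z/\gamma$,
$$
\lim_{Z\to\infty}\int_{\R^3}c^{-3}\rho_d(x/c)\,U(|x|)\,\rd x=\int_{\R^3}\rho^H(x)\,U(|x|)\,\rd x .
$$
\end{Thm}

These statements contain the two main theorems of \cite{FMSS}. There $U=U_1+U_2$, where $rU_1$ is bounded and has bounded support. In the first theorem $U_2$ lies in a class $\mathcal D_\gamma^{(0)}$ whose members satisfy
$$
\int_0^\infty|U_2|^{2s}\min\{r,1\}^{2s'-1}\,\rd r+\int_1^\infty|U_2|\,\rd r<\infty
\qquad\text{for some}\ \tfrac12<s'<s\le1 .
$$
Hence $U$ is admissible with $q=2s$ and $w=|U_1|\one_{\{r>1\}}+|U_2|$. In the second theorem $U_2$ lies, in addition, in a class $\mathcal D$ whose members satisfy
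$$
\int_R^{2R}\big(|U_2|+|U_2|^{2s}\big)\,\rd r=O(R^{1/2-2s})\qquad\text{for some}\ \tfrac12<s\le\tfrac34 .
$$
For $1<t<2s$ the left side of \eqref{eq:decay} is then $O(R^{-(2s+1/2)/t})$, so \eqref{eq:decay} holds when $t$ is close to $1$.

\begin{Rem}
(1) The prefactor in Theorem \ref{thm1} is $c^{-1}$ because $\rho_{\ell,d}$ contains a factor $r^2$. The preprint version of \cite{FMSS} prints $c^{-3}$, but its proof concerns the quantity above.

(2) We neither use nor reprove the following complements to these theorems: the pointwise bounds on $\rho^H$ and the remark on approximate ground states in \cite{FMSS}, and the extension to Coulomb tails in a fixed channel in \cite{FMSshort}.
\end{Rem}

\subsection{Strategy of the proof}

After the dilation $x\mapsto x/c$, the operator $C_Z$ becomes $c^2H_N$, where
$$
H_n:=\sum_{j=1}^nh^{(j)}+W_n,\qquad W_n:=\frac\gamma N\sum_{1\le i<j\le n}\frac1{|x_i-x_j|}\qquad\text{in}\ \gH_n
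$$
and $h^{(j)}$ acts on $x_j$. The coupling constant is $\gamma/N$ for every $n$. We write $E_n:=\inf\spec H_n$ and assume $N\ge2$.

By treating $U_+$ and $U_-$ separately, we may assume $U\ge0$. We may also assume that $d$ is pure, since for each $Z$ we can replace it by the $\psi_i$ for which the integral is farthest from the claimed limit. So let $\psi$ be a normalized ground state of $H_N$, let $\Gamma$ be its one-particle density matrix and let $\rho$ be its density. By the Pauli principle, $0\le\Gamma\le1$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and, for $A\ge0$, we interpret $\Tr A\Gamma$ as $\|A^{1/2}\Gamma^{1/2}\|_2^2$. Identifying $U$ with multiplication by $U(|x|)$, we have to show that
$$
\Tr U\Pi_\ell\Gamma\to\Tr U\Pi_\ell P\qquad\text{and}\qquad\Tr U\Gamma\to\Tr UP .
$$
The notation $X\lesssim Y$ means $X\le CY$ with a constant $C>0$ that depends at most on $\gamma$, $U$ and the exponents $q,t,\epsilon$.

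The proof consists of three propositions. The first one is the main point. It says that the positive levels of $h$ become empty and the negative ones become full. Let $Q_\delta:=\one_{(\delta,\infty)}(h)$.

\begin{Prop}\label{occ}
\textup{(a)} If $0<\delta\le1$, then $\Tr hQ_\delta\Gamma\lesssim\delta^{-1}N^{-1/3}$.

\textup{(b)} If $hf=-\tau f$ with $\tau>0$ and $\|f\|=1$, then $1-\langle f,\Gamma f\rangle\lesssim\tau^{-1}N^{-1/6}$.

\textup{(c)} $\Gamma\to P$ strongly as $Z\to\infty$.
\end{Prop}

The other two propositions allow us to test this convergence against $U$.

\begin{Prop}\label{hs}
If $U\ge0$ is admissible, then $U\lesssim h+1$, and $U^{1/2}(h_\ell+1)^{-1}$ is a Hilbert--Schmidt operator for every $\ell\in\N_0$.
\end{Prop}

\begin{Prop}\label{tail}
If $U\ge0$ is admissible and satisfies \eqref{eq:decay}, then
$$
\lim_{L\to\infty}\ \sup_Z\ \sum_{\ell\ge L}\Tr U\Pi_\ell\Gamma=0 .
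$$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $A=U\Pi_\ell$ and write $A^{1/2}=S+A^{1/2}Q_1$ with $S=A^{1/2}(1-Q_1)$. Since $(h+1)(1-Q_1)$ is bounded, $S$ is Hilbert--Schmidt by Proposition~\ref{hs}. Proposition \ref{occ}(c) and dominated convergence give
$$
\|S\Gamma^{1/2}\|_2^2=\Tr S\Gamma S^*\to\Tr SPS^*=\Tr AP<\infty .
$$
Since $A\lesssim h+1$ and $(h+1)Q_1\le2hQ_1$, Proposition \ref{occ}(a) gives
$$
\|A^{1/2}Q_1\Gamma^{1/2}\|_2^2\lesssim\Tr hQ_1\Gamma\to0 .
$$
By the triangle inequality, $\Tr A\Gamma\to\Tr AP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The series $\Tr U\Gamma=\sum_\ell\Tr U\Pi_\ell\Gamma$ converges uniformly in $Z$ by Proposition \ref{tail}, and each term has a finite limit by Theorem \ref{thm1}. Hence its sum tends to $\sum_\ell\Tr U\Pi_\ell P=\Tr UP$, and this limit is finite.
\end{proof}

The reason for Proposition \ref{occ} is best seen in the original units. An inner electron has an energy of order $Z^2$. The potential created by the other electrons is $O(Z^{4/3})$, and the total repulsion is $O(Z^{7/3})$. When one electron is removed or added, the Schwarz inequality bounds the effect of the repulsion by the geometric mean of these two quantities. This mean is $O(Z^{11/6})$, which is small compared with $Z^2$.

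The tools themselves are classical. Separating one electron in the eigenvalue equation and using $H_{N-1}\ge E_N$ goes back at least to M.~and T.~Hoffmann-Ostenhof \cite{HO}, and it underlies Lieb's bound on the excess charge \cite{L84}. These works proceed in position space, as we do in Section \ref{s:tail}. In Section \ref{s:occ} we test the equation with a spectral projection of $h$ instead. Using the ground state with one added particle as a trial state is a case of the usual ground state condition of quantum statistical mechanics \cite{BR}. Other borrowed ideas are credited where they occur.

Sections \ref{s:occ}, \ref{s:hs} and \ref{s:tail} contain the proofs of Propositions \ref{occ}, \ref{hs} and \ref{tail}, respectively.

\section{Removing and adding an electron}\label{s:occ}

\subsection{Rough energy bounds}

The next lemma contains everything we need to know about the energy.

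\begin{Lem}\label{rough}
For all $n\ge1$ and $y\in\R^3$,
\begin{gather}
0\le E_n-E_{n+1}\lesssim n^{-2/3},\label{eq:gap}\\
W_n+\sum_{j=1}^n|x_j-y|^{-1}\lesssim H_n-E_n+n^{1/3}\qquad\text{in}\ \gH_n.\label{eq:rough}
\end{gather}
\end{Lem}

\begin{proof}
We compare with non-relativistic hydrogen by a cut in momentum space, as in \cite[proof of Theorem 2.2]{FSW2}. Fix $\kappa>\gamma$ and $\eta>0$ with $(1+\eta)\kappa<2/\pi$. Choose $k$ so large that $T\ge\frac\pi2(1+\eta)\kappa|p|$ for $|p|>k$. For $|p|\le k$ we have $T\ge p^2/(k+2)$. With $\Lambda=\one_{\{|p|\le k\}}$, the Schwarz inequality gives
$$
|x|^{-1}\le(1+\eta^{-1})\Lambda|x|^{-1}\Lambda+(1+\eta)(1-\Lambda)|x|^{-1}(1-\Lambda).
$$
Applying Kato's inequality to the last term, we find
$$
T-\frac\kappa{|x|}\ge\Lambda\Big(\frac{p^2}{k+2}-\frac{(1+\eta^{-1})\kappa}{|x|}\Big)\Lambda .
$$
The operator in parentheses has the eigenvalues $-\mathrm{const}\cdot m^{-2}$, $m\ge1$, with multiplicities $m^2$. So the sum of its lowest $n$ eigenvalues is at least $-Cn^{1/3}$. If $\Gamma'$ is the one-particle density matrix of a state in $\gH_n$, then $0\le\Lambda\Gamma'\Lambda\le1$ and $\Tr\Lambda\Gamma'\Lambda\le n$. Therefore $\sum_{j=1}^n(T-\kappa|x|^{-1})^{(j)}\ge-Cn^{1/3}$ in $\gH_n$. By translation invariance the same holds with $|x-y|$ in place of $|x|$. From
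$$
h=\frac\gamma\kappa\Big(T-\frac\kappa{|x|}\Big)+\Big(1-\frac\gamma\kappa\Big)\Big(T-\frac\kappa{|x-y|}\Big)+\frac{\kappa-\gamma}{|x-y|}
$$
we conclude that
\begin{equation}\label{eq:lower}
H_n\ge W_n+(\kappa-\gamma)\sum_{j=1}^n|x_j-y|^{-1}-Cn^{1/3}.
\end{equation}

An additional electron can be placed in a wide wave packet far from the others at an arbitrarily small cost in energy. Thus $E_{n+1}\le E_n\le0$, and \eqref{eq:lower} implies \eqref{eq:rough}.

Finally, we sum the inequality $H_n\ge E_n$ over the $n+1$ ways of choosing $n$ out of $n+1$ particles. Each $h^{(j)}$ occurs $n$ times and each pair occurs $n-1$ times. Since the interaction is positive, $nH_{n+1}\ge(n+1)E_n$. Hence $E_n-E_{n+1}\le|E_n|/n\le Cn^{-2/3}$ by \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Proposition \ref{occ}}

We regard $\Psi:=\sqrt N\psi$ as a function of $x=x_1$ with values in $\gH_{N-1}$. One-particle operators $A$ act on $x$, so that $\langle\Psi,A\Psi\rangle=\Tr A\Gamma$. The eigenvalue equation reads
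\begin{equation}\label{eq:schr}
(h+B+V)\Psi=0,\qquad B:=H_{N-1}-E_N,\qquad V:=\frac\gamma N\sum_{j=2}^N\frac1{|x-x_j|},
\end{equation}
where $B$ acts on $x_2,\dots,x_N$. By \eqref{eq:gap}, $B\ge H_{N-1}-E_{N-1}\ge0$. Equation \eqref{eq:schr} holds in the form sense. It may be tested with any function in $H^{1/2}(\R^{3N})$, because the form of $H_N$ commutes with antisymmetrization.

\emph{Part} (a). We use \eqref{eq:rough} twice, first with $n=N-1$ and $y=x$, and then with $n=N$. This gives
$$
V\lesssim N^{-1}(B+N^{1/3})\qquad\text{and}\qquad\langle\Psi,V\Psi\rangle=2\langle\psi,W_N\psi\rangle\lesssim N^{1/3}.
$$
Let $\Phi=Q_\delta\Psi$ and $X=\langle\Phi,(h+B)\Phi\rangle$. Then $\Tr hQ_\delta\Gamma\le X<\infty$. Since $h\ge\delta$ on $\ran Q_\delta$, the bound on $V$ implies $\langle\Phi,V\Phi\rangle\lesssim\delta^{-1}N^{-2/3}X$. Now we test \eqref{eq:schr} with $\Phi$. Since $Q_\delta$ commutes with $h+B$,
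$$
X=-\langle\Phi,V\Psi\rangle\le\langle\Phi,V\Phi\rangle^{1/2}\langle\Psi,V\Psi\rangle^{1/2}\lesssim\big(\delta^{-1}N^{-1/3}X\big)^{1/2}.
$$
Thus $X\lesssim\delta^{-1}N^{-1/3}$.

\emph{Part} (b). Let $\theta=f(x_0)\psi(x_1,\dots,x_N)$ and $\phi=\sqrt{N+1}\,\mathcal A\theta$, where $\mathcal A$ is the orthogonal projection onto $\gH_{N+1}$. In other words, $\phi=a^*(f)\psi$, and
$$
\|\phi\|^2=1-\langle f,\Gamma f\rangle\le1 .
$$
With $V'=\frac\gamma N\sum_{j=1}^N|x_0-x_j|^{-1}$ we have $(H_{N+1}-E_N+\tau)\theta=V'\theta$ in the form sense. Test this equation with $\sqrt{N+1}\,\phi$ and put $Y=\langle\phi,(H_{N+1}-E_{N+1})\phi\rangle\ge0$. Since $\mathcal A$ commutes with $H_{N+1}$, the result is
$$
Y+(\tau+E_{N+1}-E_N)\|\phi\|^2=\sqrt{N+1}\,\langle\phi,V'\theta\rangle .
$$
Again we use \eqref{eq:rough} twice, first with $n=N$ and $y=x_0$, and then with $n=N+1$. This gives
$$
\langle\theta,V'\theta\rangle\lesssim N^{-2/3}\qquad\text{and}\qquad(N+1)\langle\phi,V'\phi\rangle=2\langle\phi,W_{N+1}\phi\rangle\lesssim Y+N^{1/3}.
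$$
By the Schwarz inequality,
$$
Y+(\tau+E_{N+1}-E_N)\|\phi\|^2\le CN^{-1/3}(Y+N^{1/3})^{1/2}\le Y+C'N^{-1/6}.
$$
We cancel $Y$ and use \eqref{eq:gap} to obtain $\tau\|\phi\|^2\lesssim N^{-1/6}$.

\emph{Part} (c). For $f$ as in (b) we have $\|(1-\Gamma)f\|^2\le\langle f,(1-\Gamma)f\rangle\to0$. For a unit vector $f\in\ran Q_\delta$ we have $\|\Gamma f\|^2\le\langle f,\Gamma f\rangle\le\delta^{-1}\Tr hQ_\delta\Gamma\to0$. Since the negative spectrum of $h$ is discrete and $\ker h=\{0\}$, vectors of these two kinds span a dense subspace. As $\|\Gamma\|\le1$, the claim follows. \qed

\section{Bounds for fixed angular momentum}\label{s:hs}

This section concerns one-particle operators only.

\subsection{Form bounds for radial functions}

We take the idea of the next proof, a Hilbert--Schmidt bound followed by an operator root, from \cite{FMSS}. We need it only for $\ell=0$, where the Bessel functions are sines.

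\begin{Lem}\label{form}
Let $1<q\le2$ and $0<\mu\le1$, and let $w\ge0$ be measurable on $\R_+$. Then, in $L^2(\R^3)$,
\begin{align}
w&\lesssim[w]_q\,(T+1),\label{eq:form1}\\
w&\lesssim\mu^{1/q-2}\,\|w\|_{L^q(\R_+)}\,(T+\mu^2).\label{eq:form2}
\end{align}
\end{Lem}

\begin{proof}
The sine transform diagonalizes $T_0$. Therefore
\begin{equation}\label{eq:sine}
K:=\big\|w^{q/2}(T_0+\mu^2)^{-q/2}\big\|_2^2=\int_0^\infty w(r)^qg_\mu(r)\,\rd r ,
\end{equation}
where
$$
g_\mu(r)=\frac2\pi\int_0^\infty\frac{\sin^2(kr)\,\rd k}{(\sqrt{k^2+1}-1+\mu^2)^q}.
$$
Since $\sqrt{k^2+1}-1\ge\min\{k,k^2\}/3$, we have $g_\mu\lesssim\mu^{1-2q}$. For $\mu=1$ the denominator is at least $k^q$, so scaling also gives $g_1(r)\lesssim r^{q-1}$. Hence $g_1(r)\lesssim\min\{r,1\}^{q-1}$.

By \eqref{eq:sine}, $w^q\le K(T_0+\mu^2)^q$. Roots are operator monotone and $p_0^2\le p_\ell^2$. Thus $w\le K^{1/q}(T_0+\mu^2)\le K^{1/q}(T_\ell+\mu^2)$ for all $\ell$, which proves both claims.
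\end{proof}

\subsection{Proof of Proposition \ref{hs}}

Kato's inequality, \eqref{eq:form1} and \eqref{eq:kato} show that $U\lesssim h+1$ and $1+|x|^{-1}\lesssim h+1$.

Let $G=(T_\ell+1)^{-1}$. Then $G^2=(p_\ell^2+1)^{-1}\le(p_0^2+1)^{-1}$. So \eqref{eq:sine} with $q=2$ and $\mu=1$ yields
$$
\|v^{1/2}G\|_2^2\lesssim\int_0^\infty v(r)\min\{r,1\}\,\rd r\qquad\text{for}\ v\ge0 .
$$
The integral is finite for $v=(r+r^2)^{-1}$. It is also finite for $v=U$, because $\int_0^1rw\,\rd r\le[w]_q$ by H\"older's inequality. By Hardy's inequality $r^{-1}G$ is bounded, and the resolvent identity gives
$$
U^{1/2}(h_\ell+1)^{-1}=U^{1/2}G+\gamma\Big(U^{1/2}(h_\ell+1)^{-1}(1+r^{-1})^{1/2}\Big)\Big((r+r^2)^{-1/2}G\Big).
$$
The first factor in the product is bounded, by the two form bounds above. Hence both terms on the right are Hilbert--Schmidt. \qed

\section{Controlling large distances and angular momenta}\label{s:tail}

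We now test \eqref{eq:schr} with $\Psi$ times a positive function of $x$. The repulsion then has a favorable sign and can be dropped.

\subsection{Local energy bounds}

The following lemma combines a localization formula (compare Lieb and Yau \cite[Theorem 9]{LY}) with exponential weights as in Agmon \cite{A}. The Pauli principle enters as in the argument of Li and Yau \cite{LiY}.

\begin{Lem}\label{local}
Let $F\ge0$ be Lipschitz on $\R^3$ with constant $\mu\le1/2$, and assume that $\chi=e^{-F}\in L^2(\R^3)$. Then $\Phi=\chi\Psi$ satisfies
\begin{align}
\langle\Phi,h\Phi\rangle&\lesssim\mu^2\|\Phi\|^2,\label{eq:loc}\\
\langle\Phi,(b-T)\Phi\rangle&\lesssim(b^{5/2}+b^4)\|\chi\|_{L^2}^2\qquad\text{for all}\ b>0 .\label{eq:pauli}
\end{align}
\end{Lem}

\begin{proof}
We use the formula \cite[Theorem 7.12]{LL}
$$
\langle u,Tu\rangle=\iint|u(x)-u(y)|^2J(x-y)\,\rd x\,\rd y,\qquad J(z)=\frac{K_2(|z|)}{4\pi^2|z|^2}>0 ,
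$$
which extends componentwise to vector-valued $u$. The modified Bessel function $K_2(r)$ is $O(r^{-2})$ at zero and $O(e^{-r})$ at infinity, so $\int|z|^2e^{|z|/2}J(z)\,\rd z<\infty$.

Multiplication by the bounded Lipschitz function $\chi$ preserves $H^{1/2}$. Testing \eqref{eq:schr} with $\chi^2\Psi$ gives $\langle\chi^2\Psi,h\Psi\rangle=-\langle\Phi,(B+V)\Phi\rangle\le0$. Hence
\begin{align*}
\langle\Phi,h\Phi\rangle&\le\langle\chi\Psi,T\chi\Psi\rangle-\re\langle\chi^2\Psi,T\Psi\rangle\\
&=\iint(\chi(x)-\chi(y))^2\re\langle\Psi(x),\Psi(y)\rangle\,J(x-y)\,\rd x\,\rd y .
\end{align*}
Moreover,
$$
\frac{(\chi(x)-\chi(y))^2}{\chi(x)\chi(y)}=4\sinh^2\frac{F(x)-F(y)}2\le\mu^2|x-y|^2e^{|x-y|/2}.
$$
Now \eqref{eq:loc} follows from $2\|\Phi(x)\|\,\|\Phi(y)\|\le\|\Phi(x)\|^2+\|\Phi(y)\|^2$.

Since $\Gamma\le1$, the Fourier transform of $\Phi$ in $x$ satisfies
$$
\|\widehat\Phi(\xi)\|^2=(2\pi)^{-3}\langle\chi e^{i\xi\cdot x},\Gamma\chi e^{i\xi\cdot x}\rangle\le(2\pi)^{-3}\|\chi\|_{L^2}^2 .
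$$
The symbol of $b-T$ is at most $b$, and it is positive only for $|\xi|^2<2b+b^2$. This proves \eqref{eq:pauli}.
\end{proof}

We apply the lemma to one weight centered at the nucleus and to weights concentrated on spherical shells, namely
$$
\chi_0(x)=(1+|x|/4)^{-2}\qquad\text{and}\qquad\chi_a(x)=\exp\big(-a^{-1/2}\,\big||x|-a\big|\big),\quad a\ge4 .
$$
They satisfy its assumptions with $\mu=1/2$ and $\mu=a^{-1/2}$, respectively.

\begin{Cor}\label{shell}
Uniformly in $Z$ and $a\ge4$,
\begin{align}
\langle\chi_0\Psi,(T+1)\chi_0\Psi\rangle&\lesssim1,\label{eq:core}\\
\langle\chi_a\Psi,(T+a^{-1})\chi_a\Psi\rangle&\lesssim1.\label{eq:shell}
\end{align}
\end{Cor}

\begin{proof}
Since $T+b=2(T-b)+(3b-T)$, inequality \eqref{eq:pauli} implies
\begin{equation}\label{eq:absorb}
\langle\Phi,(T+b)\Phi\rangle\le2\langle\Phi,(T-b)\Phi\rangle+C(b^{5/2}+b^4)\|\chi\|_{L^2}^2 .
\end{equation}
For $\chi=\chi_0$, \eqref{eq:loc} and \eqref{eq:kato} give $\langle\Phi,(T-b)\Phi\rangle\le0$ with some $b\ge1$ depending only on $\gamma$. This proves \eqref{eq:core}.

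Now let $\chi=\chi_a$. For $|x|\le a/2$ we have $\chi_a(x)\le e^{-\sqrt a/2}\lesssim\chi_0(x)$. Therefore
$$
|x|^{-1}\chi_a^2\lesssim a^{-1}\chi_a^2+|x|^{-1}\chi_0^2\qquad\text{on}\ \R^3 .
$$
By Kato's inequality and \eqref{eq:core}, $\int|x|^{-1}\chi_0^2\rho\,\rd x\lesssim1$. Thus \eqref{eq:loc} gives $\langle\Phi,(T-b)\Phi\rangle\lesssim1$ with $b=C'/a$ and some $C'\ge1$ depending only on $\gamma$. Since $\|\chi_a\|_{L^2}^2\lesssim a^{5/2}$, \eqref{eq:absorb} yields \eqref{eq:shell}.
\end{proof}

\subsection{Proof of Proposition \ref{tail}}

\emph{Step 1: large distances.} Let $R\ge4$ and divide $[R,2R]$ into $\lceil\sqrt R\rceil$ intervals $I$ of equal length. If $a$ is the left endpoint of $I$, then $\chi_a(x)\ge e^{-1}$ for $|x|\in I$. We apply \eqref{eq:form2} to $U\one_I$ with $q=t$ and $\mu=a^{-1/2}$, and then use \eqref{eq:shell}:
$$
\int_{|x|\in I}U\rho\,\rd x\le e^2\langle\chi_a\Psi,U\one_I\,\chi_a\Psi\rangle\lesssim R^{1-1/(2t)}\|U\|_{L^t(I)} .
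$$
By H\"older's inequality, $\sum_I\|U\|_{L^t(I)}\le\lceil\sqrt R\rceil^{1-1/t}\|U\|_{L^t(R,2R)}$. Hence
$$
\int_{R\le|x|\le2R}U\rho\,\rd x\lesssim R^{3/2}\Big(\frac1R\int_R^{2R}U^t\,\rd r\Big)^{1/t}.
$$
Summing over dyadic annuli and using \eqref{eq:decay}, we obtain $\int_{|x|>R}U\rho\,\rd x\lesssim R^{-\epsilon}$ for all large $R$, uniformly in $Z$.

\emph{Step 2: large angular momenta.} With $M$ and $w$ from \eqref{eq:adm}, let $w_k=w\one_{\{rw>k\}}$ for $k>0$. Then $U\le(M+k)/r+w_k$, and $[w_k]_q\to0$ as $k\to\infty$ by dominated convergence. For $\ell\ge L\ge1$ we have $p_\ell^2\ge L^2/r^2$, and so $T_\ell+1\ge L/r$ by operator monotonicity. Together with \eqref{eq:form1}, this shows that
$$
\sum_{\ell\ge L}U\Pi_\ell\lesssim\Big(\frac{M+k}L+[w_k]_q\Big)(T+1).
$$
We take the expectation in $\chi_0\Psi$ and use \eqref{eq:core}. Since $\chi_0$ is radial and $\one_{\{|x|\le R\}}\lesssim R^4\chi_0^2$, this controls the contribution of $|x|\le R$. Step 1 controls the rest. Altogether,
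$$
\sup_Z\sum_{\ell\ge L}\Tr U\Pi_\ell\Gamma\lesssim R^4\Big(\frac{M+k}L+[w_k]_q\Big)+R^{-\epsilon}.
$$
Letting $L$, $k$ and $R$ tend to infinity, in this order, completes the proof. \qed

\end{document}
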